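\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof:\/}]\ignorespaces}{\hfill$\blacksquare$\endtrivlist}

\newcommand{\G}{\mathbf{G}}
\newcommand{\GD}{\mathbf{G}_\Delta}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BJ}{\mathbf{B}^{J}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\f}{\varphi}
\newcommand{\voc}{\mathrm{voc}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Rk}{\mathrm{Rk}}

\title{Lindstr\"om theorems for first-order G\"odel logic\\ and its order-invariant extensions}
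\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

{\em First-order G\"odel logic} $\G$ \cite{Hajek98,BPZ} is one of the basic systems of mathematical fuzzy logic. Its predicates take values in $[0,1]$. Conjunction and disjunction are read as minimum and maximum, the quantifiers as infimum and supremum, and implication as the operation
$$x\Rightarrow y=\begin{cases}1 & \text{if } x\le y,\\ y & \text{otherwise.}\end{cases}$$
It is often expanded with Baaz's projection $\Delta$ \cite{Baaz96}, which fixes $1$ and sends every other value to $0$. We call this expansion $\GD$. Like classical logic, both systems are recursively axiomatizable, are countably compact, and have the L\"owenheim--Skolem property. For classical logic these properties are characteristic: by Lindstr\"om's two theorems \cite{Lin69}, no proper extension has the last of them together with either of the first two.

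For G\"odel logic the same statement is false as it stands, as H\'ajek pointed out \cite{Hajek02}. For instance, a constant for the value $\frac12$ can be added without losing any of the three properties. Such a constant, however, refers to the numerical position of a truth value, whereas G\"odel logic only compares truth values and takes limits of them. The question is then whether $\G$ and $\GD$ are maximal among the logics that use truth values in this way.

To make this precise, call a continuous non-decreasing map $g$ of $[0,1]$ onto itself a {\em rescaling}, and let $gM$ be the structure obtained by applying $g$ to all the predicates of $M$. The formulas of G\"odel logic satisfy
$$\f^{gM}=g(\f^M)$$
whenever $g$ respects the connectives on the values taken by the proper subformulas of $\f$. We call a logic with this property {\em qualitative}. We call it {\em invariant} if the equation is only required when $g$ respects the connectives on all of $[0,1]$. For extensions of $\GD$, invariance just says that increasing bijections of $[0,1]$ make no difference.

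Several Lindstr\"om theorems are known for neighbouring logics. Badia and Noguera \cite{BN21} prove six of them for many-valued predicate logics, assuming a finite MTL-chain of truth values and a constant for each value. The modal results of \cite{BO20,Das26} also concern finite algebras. For the whole unit interval there are maximality theorems for logics with continuous connectives \cite{Iov01,CI14,Cai17}. Olkhovikov, Badia and Zoghifard \cite{OBZ} characterize intuitionistic predicate logic and its constant domain version by compactness, the Tarski union property and preservation under asimulations. None of these results covers $\G$, which has infinitely many truth values, a discontinuous implication, and no constants between $0$ and $1$. To our knowledge, no Lindstr\"om theorem was known for $\G$ or for $\GD$.

In this paper we answer the question under both notions of invariance. Let $\B$ be either $\G$ or $\GD$, with or without crisp identity. Call a logic {\em tame} if it has the L\"owenheim--Skolem property and is countably compact or axiomatizable. We prove the following.
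\begin{itemize}
\item Every tame qualitative extension of $\B$ is equivalent to $\B$ (Theorem~\ref{th:main}). Thus both of Lindstr\"om's theorems hold for G\"odel logic.
\item Invariance alone is not enough. The logic $\BJ$, obtained by adding quantifiers over the gaps in the range of a formula, is a proper invariant extension of $\B$ with all three properties. It is maximal, and it contains every tame invariant logic that can say that a predicate has dense range (Theorem~\ref{th:gap}).
\item The last proviso is necessary: there is no strongest tame invariant extension of $\B$ (Theorem~\ref{th:wild}).
\end{itemize}

We use Lindstr\"om's coding of back-and-forth systems. Since $\G$ cannot say that a formula fails to be true, our systems are one-directional. They are a version, at one fixed truth level, of the asimulations for constant domains of \cite{MOU,OBZ}. The coding yields two structures whose truth values are ordered alike but may be placed quite differently in $[0,1]$. The remaining task is to connect these structures by rescalings, and for the first theorem we do so by taking their arithmetic mean.

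The rest of the paper has the following plan. Section~\ref{sec:prel} fixes the semantics and collects some facts on rescalings; Section~\ref{sec:logics} defines the extensions that we consider; Section~\ref{sec:max} proves the maximality of $\G$ and $\GD$; Section~\ref{sec:gap} studies the logic $\BJ$; Section~\ref{sec:wild} shows that there is no strongest tame invariant logic; and Section~\ref{sec:concl} concludes. Two technical claims are proved in the appendix.

\section{Preliminaries on first-order G\"odel logic}\label{sec:prel}

Vocabularies are relational, with an unlimited supply of predicate symbols of each arity $k\ge 0$. Free variables play the role of individual constants. The formulas of $\G$ are built from atomic formulas and $\bot$ by means of $\wedge,\vee,\to,\forall,\exists$, and those of $\GD$ may also contain $\Delta$. As usual, $\neg\f$ is $\f\to\bot$ and $\top$ is $\neg\bot$. Throughout the paper, $\B$ is one of these two logics. It may or may not include a two-valued identity, and this choice is also fixed throughout.

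A {\em structure} $M$ consists of a non-empty domain $D$ and a map $R^M\colon D^k\to[0,1]$ for each $k$-ary symbol $R$ under consideration. A {\em model} is a structure with an assignment of the variables. The value $\f^M(\bar a)$ is computed as in the introduction, with $\bot^M=0$. A formula is {\em true} in a model if its value is $1$. We write $\Gamma\models\f$ if $\f$ is true in every model of $\Gamma$, that is, in every model where all members of $\Gamma$ are true. Two formulas are {\em equivalent} if they have the same value in every model. For a set $S$ of formulas, $S^M$ consists of $0$, $1$ and all the values that members of $S$ take in $M$.

A formula is {\em crisp} if it only takes the values $0$ and $1$. Formulas built from crisp ones behave classically. When we declare a predicate symbol $U$ to be crisp, $U(\bar x)$ is to be read as $\neg\neg U(\bar x)$.

If $f\colon D'\to D$ is onto, the {\em pull-back} of $M$ along $f$ has domain $D'$ and predicates $R^M(f\bar a)$. When identity is present we only allow bijective $f$. Pull-backs preserve the values of $\B$-formulas. Without identity they take the place of isomorphisms, as in \cite{BCN24}.

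\begin{definition}
Let $\{0,1\}\subseteq X\subseteq[0,1]$. A non-decreasing map $h$ fixing $0$ and $1$ is {\em faithful on $X$} if, for all $x<y$ in $X$, either $h(x)<h(y)$, or $\B=\G$ and $h(x)=1$. An {\em endomorphism} is a rescaling that is faithful on $[0,1]$. An {\em automorphism} is a bijective rescaling.
\end{definition}

Faithfulness says exactly that $h$ respects the connectives of $\B$ on $X$. For $\GD$ every endomorphism is an automorphism. For $\G$ there are also the {\em truncations} $g_t(x)=\min(x/t,1)$, where $0<t\le1$.

For a map $g$ on $[0,1]$, the structure $gM$ has the predicates $g\circ R^M$. We say that $\f$ {\em commutes with $g$ on $M$} if $\f^{gM}(\bar a)=g(\f^M(\bar a))$ for all $\bar a$. Moving truth values along increasing maps is a familiar device in G\"odel logics; modal versions of part (ii) below are used in \cite{CMRR,RTEG}.

\begin{lemma}\label{lem:commute}
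Let $\f$ be a $\B$-formula, $S$ the set of its proper subformulas, and $M$ a structure. Then $\f$ commutes on $M$ with
\begin{itemize}
\item[(i)] every rescaling that is faithful on $S^M$;
\item[(ii)] every strictly increasing map that fixes $0$ and $1$ and is continuous at the points of $(S\cup\{\f\})^M$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction on $\f$. Faithful maps respect the connectives, and a non-decreasing map preserves any supremum or infimum at which it is continuous.
\end{proof}

The next lemma is a standard fact on comonotone functions, see \cite{Den94}.

\begin{lemma}\label{lem:mean}
Let $Y\subseteq[0,1]^2$ be a chain in the componentwise order, containing $(0,0)$ and $(1,1)$. There are rescalings $g_1,g_2$ such that $g_1(\frac{x+y}2)=x$ and $g_2(\frac{x+y}2)=y$ for all $(x,y)\in Y$.
\end{lemma}

\begin{proof}
The closure of $Y$ is a chain, so we may assume that $Y$ is closed. On a chain, both coordinates are non-decreasing $2$-Lipschitz functions of their mean. Extend these functions affinely over the complementary intervals of the compact set of means.
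\end{proof}

We use two further facts. First, the connectives of $\B$ generate only finitely many operations of each arity on $[0,1]$. Indeed, such an operation returns $0$, $1$ or one of its arguments, and which one depends only on how these are ordered. Second, by Trakhtenbrot's theorem \cite{BGG}, the classical identity-free sentences in one binary predicate that hold in all finite structures do not form a recursively enumerable set.

\section{Logics over $\G$ and $\GD$}\label{sec:logics}

\begin{definition}\label{def:logic}
A {\em logic over $\B$} is a class $\Lo$ of formulas. Each formula $\f$ has a finite vocabulary $\voc(\f)$, finitely many free variables, and in each model a value in $[0,1]$ that depends only on the domain and on these symbols and variables. We require:
\begin{itemize}
\item[(L1)] $\Lo$ contains $\bot$ and the atomic formulas. It is closed under the connectives and quantifiers of $\B$, with their usual meaning, and under renaming of free variables and predicate symbols.
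\item[(L2)] Pull-backs preserve the values of formulas.
\item[(L3)] Let $\f(\bar x)\in\Lo$, let $U$ be unary, and let $\bar z$ be a possibly empty tuple of new variables. Assign to each $k$-ary $R\in\voc(\f)$ a symbol $R'$ of arity $|\bar z|+k$. Then $\Lo$ has a {\em relativization} $\f^U(\bar z,\bar x)$. Its value in $M$ at $(\bar c,\bar a)$ is the value of $\f$ at $\bar a$ in the structure with domain $\{d: U^M(d)>0\}$ and predicates $R'^M(\bar c,\cdot)$, whenever this domain is non-empty and contains $\bar a$.
\end{itemize}
We write $\Lo\le\Lo'$ if every formula of $\Lo$ is equivalent to one of $\Lo'$. The two logics are {\em equivalent} if also $\Lo'\le\Lo$.
\end{definition}

Let $\At(\f)$ contain one atomic formula $R(\bar x)$, with distinct variables, for each $R\in\voc(\f)$.

\begin{definition}\label{def:inv}
A logic $\Lo$ over $\B$ is
\begin{itemize}
\item {\em invariant} if its formulas commute with all endomorphisms on all structures;
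\item {\em qualitative} if each formula $\f$ can be assigned a finite set $\sub(\f)\subseteq\Lo$ so that the relation $\psi\in\sub(\f)$ is well-founded, and $\f$ commutes on any $M$ with every rescaling that is faithful on $(\At(\f)\cup\sub(\f))^M$.
\end{itemize}
\end{definition}

Qualitative logics are invariant. By Lemma~\ref{lem:commute}, $\B$ is qualitative, with $\sub(\f)$ the set of proper subformulas of $\f$.

\begin{definition}
A logic $\Lo$ over $\B$
\begin{itemize}
\item has the {\em L\"owenheim--Skolem property} if every formula with a model has a model with a finite or countably infinite domain;
\item is {\em countably compact} if a countable set of formulas has a model whenever its finite subsets do;
\item is {\em axiomatizable} if, for each $\theta\in\Lo$ and each finite vocabulary, the $\B$-formulas $\chi$ in that vocabulary with $\theta\models\chi$ form a recursively enumerable set.
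\end{itemize}
It is {\em tame} if it has the first property and at least one of the other two.
\end{definition}

\begin{remark}
{\rm An invariant logic with an effective syntax and a recursively enumerable set of valid formulas is axiomatizable in this sense. Indeed, $\theta\models\chi$ amounts to the validity of $\Delta\theta\to\chi$ over $\GD$. Over $\G$ it amounts to the validity of $\theta\to\chi$, as one sees by truncating at the value of $\theta$.}
\end{remark}

The definitions above speak of models, but we will need countermodels. Invariance allows us to pass from the former to the latter.

\begin{lemma}\label{lem:counter}
Let $\Lo$ be invariant, and let $\Gamma\cup\{\f\}\subseteq\Lo$ be countable, with free variables in a finite tuple $\bar u$.
\begin{itemize}
\item[(i)] If $\Lo$ is countably compact and $\Gamma\models\f$, then $\Gamma_0\models\f$ for some finite $\Gamma_0\subseteq\Gamma$.
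\item[(ii)] If $\Lo$ has the L\"owenheim--Skolem property, $\Gamma$ is finite and $\Gamma\not\models\f$, then $\Gamma$ has a countable model in which $\f$ is not true.
\end{itemize}
\end{lemma}

\begin{proof}
Relativize to a new crisp $U$, with one parameter $z$ and new symbols $R'$, and put
$$\Gamma^\circ=\{\exists x\,U(x)\}\cup\{U(u_j)\}_j\cup\{\forall z\,\gamma^U:\gamma\in\Gamma\}\cup\{\neg\forall z\,\f^U\}.$$
In a model of $\Gamma^\circ$, some $z$ gives $\f^U$ a value below $1$. This yields a model of $\Gamma$, on a subset of the domain, in which $\f$ is not true.

Conversely, let $M$ be a model of $\Gamma$, with domain $D$, in which $\f$ has value $c<1$. Choose automorphisms $h_i$, $i\in\omega$, with $\inf_i h_i(c)=0$. On the disjoint union of $D$ and $\omega$, interpret $U$ as $D$. Let $R'(z,\cdot)$ be $h_z\circ R^M$ for $z\in\omega$, and $R^M$ for $z\in D$. By invariance this is a model of $\Gamma^\circ$.

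Thus $\Gamma\not\models\f$ iff $\Gamma^\circ$ has a model. The same holds for subsets of $\Gamma$, and both assertions follow.
\end{proof}

We close the section by reducing equivalence of formulas to truth in the same models. Given $\f$, take a new nullary symbol $q$ and put
$$\f^\flat=\f\ \text{ if }\B=\G,\qquad\qquad \f^\flat=\Delta(q\to\f)\ \text{ if }\B=\GD.$$

\begin{lemma}\label{lem:values}
Let $\Lo$ be invariant and $\f\in\Lo$.
\begin{itemize}
\item[(i)] Every value of $\f$ in $M$ lies in the closure of $\At(\f)^M$.
\item[(ii)] Let $\Lo'$ be an invariant logic over $\B$ that is closed under substituting formulas for nullary symbols. If $\f^\flat$ is true in the same models as some $\theta\in\Lo'$, then $\f$ is equivalent to a formula of $\Lo'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Any point outside this closure is moved by an automorphism that fixes $\At(\f)^M$ pointwise.

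(ii) Let $\B=\G$. If $\f$ and $\theta$ had different values in some model, then truncating at the larger value would make exactly one of them true. So they are equivalent.

Let $\B=\GD$. Replacing $\theta$ by $\Delta\theta$, we may assume that $\theta(q)$ has value $1$ when $q\le\f$, and $0$ otherwise. With $R$ ranging over $\voc(\f)$ and $\bar x$ new variables, put
$$\lambda=\bigvee_R\exists\bar x\,\big(R(\bar x)\wedge\theta(R(\bar x))\big),\qquad \mu=\bigwedge_R\forall\bar x\,\big(R(\bar x)\vee\theta(R(\bar x))\big).$$
Then $\lambda$ is the supremum of the atomic values that are at most $\f$, and $\mu$ is the infimum of those above $\f$. Hence $\lambda\le\f\le\mu$, and by (i) one of these inequalities is an equality. So $\f$ is equivalent to $\lambda\vee(\mu\wedge\theta(\mu))$.
\end{proof}

\section{Back-and-forth systems and maximality}\label{sec:max}

In this section we show that $\B$ has no proper tame qualitative extension. The first two lemmas only need invariance, and we state them in a form that will also serve in Section~\ref{sec:gap}.

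Fix a tame invariant logic $\Lo$, formulas $\sigma(\bar u),\f(\bar u)\in\Lo$, and a finite set $\A$ of $\B$-formulas. The {\em $\A$-formulas} are built, by the connectives and quantifiers of $\B$, from $\bot$ and from members of $\A$ with arbitrary variables substituted for their free variables. Their {\em rank} is the nesting depth of the quantifiers used in this construction. By induction on $k$, there are up to equivalence only finitely many $\A$-formulas of rank at most $k$ in any given finite set of free variables. We may therefore form conjunctions and disjunctions of arbitrary sets of them. In the next two lemmas we assume:
\begin{equation}\label{eq:star}
\text{no $\A$-formula $\psi(\bar u)$ is true in exactly the same models of $\sigma$ as $\f$.}
\end{equation}

Given structures $M$ and $N$, let $I_k$ be the set of pairs $(\bar a,\bar b)$ of tuples of equal length, from $M$ and $N$ respectively, such that
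$$\chi^M(\bar a)\ge\tfrac12\quad\text{implies}\quad\chi^N(\bar b)\ge\tfrac12$$
for every $\A$-formula $\chi$ of rank at most $k$. Clearly $I_{k+1}\subseteq I_k$.

\begin{lemma}\label{lem:finite}
For every $n$ there are models $(M,\bar a_0)$ and $(N,\bar b_0)$ of $\sigma$ such that:
\begin{itemize}
\item[(i)] $\f^M(\bar a_0)=1$, $\f^N(\bar b_0)<\frac12$, and $(\bar a_0,\bar b_0)\in I_n$;
\item[(ii)] if $(\bar a,\bar b)\in I_{k+1}$, then for each $a$ there is $b$, and for each $b$ there is $a$, with $(\bar aa,\bar bb)\in I_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ be the conjunction of the $\A$-formulas $\chi(\bar u)$ of rank at most $n$ with $\sigma\wedge\f\models\chi$. By \eqref{eq:star} we have $\sigma\wedge\psi\not\models\f$. Lemma~\ref{lem:counter} gives a countable model $(N,\bar b_0)$ of $\sigma\wedge\psi$ in which $\f$ is not true.

Let $\chi_0$ be the disjunction of the $\A$-formulas $\chi(\bar u)$ of rank at most $n$ that are not true in $(N,\bar b_0)$. Then $\chi_0$ is not true there either, so it is not a consequence of $\sigma\wedge\f$. Take a model $(M,\bar a_0)$ of $\sigma\wedge\f$ in which $\chi_0$ is not true.

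Choose $v$ and $w$ with $\chi_0^M(\bar a_0)<v<1$ and $\f^N(\bar b_0)<w<1$. As $N$ is countable, we can choose $w$ so that no $\A$-formula takes the value $w$ in $N$. Applying an automorphism to each structure, we may assume that $v=w=\frac12$. If $\chi$ has rank at most $n$ and $\chi^M(\bar a_0)\ge\frac12$, then $\chi$ is not a disjunct of $\chi_0$, so $\chi^N(\bar b_0)=1$. This proves (i).

For (ii), let $(\bar a,\bar b)\in I_{k+1}$.

Given $a$, let $\alpha$ be the conjunction of the $\A$-formulas of rank at most $k$ with value at least $\frac12$ at $\bar aa$. Then $(\exists x\,\alpha)^M(\bar a)\ge\frac12$, and hence $(\exists x\,\alpha)^N(\bar b)\ge\frac12$. By the choice of $w$ the last inequality is strict. So some $b$ has $\alpha^N(\bar b,b)>\frac12$, and $(\bar aa,\bar bb)\in I_k$.

Given $b$, let $\beta$ be the disjunction of the $\A$-formulas of rank at most $k$ with value below $\frac12$ at $\bar bb$. Then $(\forall x\,\beta)^N(\bar b)<\frac12$, and hence $(\forall x\,\beta)^M(\bar a)<\frac12$. So some $a$ has $\beta^M(\bar a,a)<\frac12$, and again $(\bar aa,\bar bb)\in I_k$.
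\end{proof}

Next we use tameness to pass from finite systems to an infinite one. For a relation $Z$, we write $\bar a\,Z\,\bar b$ when $Z$ holds componentwise.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Let $S$ be a finite set of $\A$-formulas containing $\bot$ and $\top$. There are models $(M,\bar a_0)$ and $(N,\bar b_0)$ of $\sigma$, a relation $Z$ between their domains that projects onto both, and a faithful map $h$ from $S^M$ onto $S^N$, such that:
\begin{itemize}
\item[(a)] $\bar a_0\,Z\,\bar b_0$, $\f^M(\bar a_0)=1$ and $\f^N(\bar b_0)<1$;
\item[(b)] $h(\alpha^M(\bar a))=\alpha^N(\bar b)$ whenever $\alpha\in S$ and $\bar a\,Z\,\bar b$;
\item[(c)] if $\B=\G$, there is $t<1$ such that $h(x)=1$ for all $x\ge t$ in $S^M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S'$ consist of the formulas
$$\alpha,\qquad \alpha\to\beta,\qquad (\alpha\to\beta)\to\beta,$$
where $\alpha,\beta\in S$ are written in disjoint variables. If $\B=\GD$, add also $\Delta(\alpha\to\beta)$ and $\neg\Delta(\alpha\to\beta)$. Let $m$ bound the ranks of the members of $S'$.

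\medskip\noindent{\em Step 1: coding.} Take a new nullary symbol $t$, and write $\langle\gamma<t\rangle$ for $(t\to\gamma)\to t$. In a model with $t<1$, this formula is true iff the value of $\gamma$ is below that of $t$. Take also new crisp symbols $U,U',C$ (unary), $\preceq,Y,\Rk$ (binary) and $\In$ (ternary). We relativize to $U$ and to $U'$ with two disjoint copies of the vocabulary of $\sigma$, $\f$ and $\A$.

The elements of $C$ will be counters. We read $\In(s,x,y)$ as ``the pair $(x,y)$ occurs in the position $s$'', and $\Rk(i,s)$ as ``$s$ can be extended $i$ more times''. Let $\Theta(\bar u,\bar u',i_0,s_0)\in\Lo$ be the conjunction of the following statements.
\begin{enumerate}
\item $U$ and $U'$ are non-empty and contain $\bar u$ and $\bar u'$, respectively. Moreover $\sigma^U(\bar u)$, $\f^U(\bar u)$, $\sigma^{U'}(\bar u')$ and $\langle\f^{U'}(\bar u')<t\rangle$.
\item $\preceq$ is a total preorder on $C$ with greatest element $i_0$, in which every non-least element has an immediate predecessor. The relation $Y$ respects the induced equivalence.
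\item $\In(s,x,y)$ implies $U(x)\wedge U'(y)$. Moreover $\Rk(i_0,s_0)$, and $\In(s_0,u_j,u_j')$ for all $j$.
\item If $\Rk(i,s)$ and $j\prec i$ in $C$, then for each $x\in U$ there are $y$ and $s'$ with $\Rk(j,s')$ and $\In(s',x,y)$, such that every pair in $s$ is in $s'$. The same holds with the roles of $x\in U$ and $y\in U'$ exchanged.
\item For each $\chi(\bar x)\in S'$, the universal closure of
$$\bigwedge_k\In(s,x_k,y_k)\to\big(\langle\chi^U(\bar x)<t\rangle\vee(t\to\chi^{U'}(\bar y))\big).$$
\end{enumerate}

For every $n$, the formula $\Theta$ has a model with $t=\frac12$ and $C=\{0,\dots,n\}$ in its usual order, in which $Y$ is any prescribed relation on $C$. To see this, apply Lemma~\ref{lem:finite} with $m+n$, and form the disjoint union of the two structures, the set $C$ and the set $I_m$. Let $\In(s,\cdot,\cdot)$ list the pairs of corresponding entries of $s\in I_m$, and let $\Rk(i,s)$ mean $s\in I_{m+i}$. Finally put $i_0=n$ and $s_0=(\bar a_0,\bar b_0)$.

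\medskip\noindent{\em Step 2: an infinite system.} We claim that in some model of $\Theta$ with $t<1$, the preorder $\preceq$ has infinitely many classes.

If $\Lo$ is countably compact, add to $\Theta$ the sentences saying that there are at least $k$ classes, for all $k$. No finite part of this set has $t$ as a consequence, so the claim follows from Lemma~\ref{lem:counter}(i).

Suppose that $\Lo$ is axiomatizable and that the claim fails. Let $\varepsilon$ be a classical identity-free sentence in $Y$. By Step 1, $\varepsilon$ holds in all finite structures iff $\Theta\models\varepsilon^C\vee t$. This contradicts Trakhtenbrot's theorem, and the claim is proved.

In a model given by the claim, the sequence of immediate predecessors that starts at $i_0$ never ends. So, for a new crisp symbol $H$, the formula
$$\Theta\wedge H(i_0)\wedge\forall i\,\big(H(i)\to\exists j\,(C(j)\wedge H(j)\wedge j\prec i)\big)$$
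has a model with $t<1$. By Lemma~\ref{lem:counter}(ii), it has a countable such model.

Let $(M,\bar a_0)$ and $(N,\bar b_0)$ be the models carried by $U$ and $U'$ in this countable model, and choose $i_0\succ i_1\succ\cdots$ in $C$. By statement 4, there are positions $s_0,s_1,\dots$ with $\Rk(i_k,s_k)$, each containing the pairs of the previous one, in which every element of $M$ and of $N$ eventually occurs. Let $Z$ be the set of all pairs in these positions. By statement 1 we have $\f^M(\bar a_0)=1$ and $\f^N(\bar b_0)<t<1$. Any finitely many pairs of $Z$ lie in one position, so statement 5 gives
\begin{equation}\label{eq:level}
\chi^M(\bar a)\ge t\ \text{ implies }\ \chi^N(\bar b)\ge t,\qquad\text{for $\chi\in S'$ and $\bar a\,Z\,\bar b$.}
\end{equation}

\medskip\noindent{\em Step 3: the map $h$.} If $\B=\G$, replace $N$ by $g_tN$. By invariance, $\sigma$ remains true and $\f$ remains not true, and the conclusion of \eqref{eq:level} becomes $\chi^N(\bar b)=1$.

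Let $\alpha,\beta\in S$, $\bar a\,Z\,\bar b$ and $\bar a'\,Z\,\bar b'$. Put $x=\alpha^M(\bar a)$, $y=\alpha^N(\bar b)$, $x'=\beta^M(\bar a')$ and $y'=\beta^N(\bar b')$.

If $\B=\GD$, then \eqref{eq:level} for the two crisp formulas in $S'$ shows that $x\le x'$ iff $y\le y'$.

If $\B=\G$, the three kinds of formulas in $S'$ give, in turn:
\begin{itemize}
\item if $x\ge t$, then $y=1$;
\item if $x\le x'$, then $y\le y'$;
\item if $x>x'$, then $(y\Rightarrow y')\le y'$, that is, $y>y'$ or $y'=1$.
\end{itemize}
In both cases $h(x)=y$ is well defined and faithful, and it satisfies (b) and (c). It maps all of $S^M$ onto $S^N$, because $Z$ projects onto both domains.
\end{proof}

We can now prove the main result.

\begin{theorem}[Maximality of $\G$ and $\GD$]\label{th:main}
Let $\Lo$ be a qualitative logic over $\B$ with the L\"owenheim--Skolem property. If $\Lo$ is countably compact or axiomatizable, then $\Lo$ is equivalent to $\B$.
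\end{theorem}

\begin{proof}
We show by well-founded induction that each $\f(\bar u)\in\Lo$ is equivalent to a $\B$-formula. By the induction hypothesis for $\sub(\f)$, there is a finite set $S\supseteq\At(\f)$ of $\B$-formulas such that $\f$ commutes, on any $M$, with all rescalings faithful on $S^M$.

We first check that $\f^\flat$ has the same property, for a larger $S$. Only the case $\B=\GD$ needs an argument. Add to $S$ the formulas $q$ and
$$\ell=\bigvee_{R\in\voc(\f)}\exists\bar x\,\big(R(\bar x)\wedge\neg\Delta(q\to R(\bar x))\big).$$
The value of $\ell$ is the supremum of the atomic values below $q$. Let $g$ be a rescaling that is injective on $S^M$, and let $c$ be a value of $\f$ in $M$. We must rule out that $c<q^M$ and $g(c)=g(q^M)$. In that case $g$ is constant on $[c,q^M]$, so $[c,q^M)$ contains no point of $S^M$. Lemma~\ref{lem:values}(i) then gives $c=\ell^M$, which is a point of $S^M$. This is a contradiction.

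Let $\A$ contain one atomic formula with distinct variables for each symbol in $S$, and also $x=y$ if identity is present. Add $\A$, $\bot$ and $\top$ to $S$, and close $S$ under subformulas. By Lemma~\ref{lem:values}(ii), it suffices to show that $\f^\flat$ is true in the same models as some $\A$-formula.

Suppose that it is not. Apply the transfer lemma to $\f^\flat$, with $\sigma=\top$. If identity is present, (b) shows that $Z$ is a bijection. So in either case we may pull $M$ and $N$ back to $Z$. They then have the same domain, we have $\bar a_0=\bar b_0$, and $\alpha^N=h\circ\alpha^M$ for all $\alpha\in S$.

Define a third structure $P$ on this domain by
$$R^P=\tfrac12\,(R^M+R^N).$$
The map $k(x)=\frac12(x+h(x))$ is strictly increasing on $S^M$, and it fixes $0$ and $1$. We show by induction that
\begin{equation}\label{eq:mean}
\alpha^P=\tfrac12\,(\alpha^M+\alpha^N)=k\circ\alpha^M\qquad\text{for all }\alpha\in S.
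\end{equation}
The atomic case holds by definition. The cases of the connectives hold because the strictly increasing map $k$ respects them. For the quantifiers, note that the pairs $(x,h(x))$ form a chain in $[0,1]^2$. Along a chain, the supremum of the sums is the sum of the suprema, and likewise for infima. This proves \eqref{eq:mean}.

Apply Lemma~\ref{lem:mean} to the graph of $h$. If $\B=\G$, first add the point $(t,1)$; by (c) the result is still a chain. We obtain rescalings with $g_1P=M$ and $g_2P=N$. By \eqref{eq:mean} we have $S^P=k[S^M]$, and on this set $g_1=k^{-1}$ and $g_2=h\circ k^{-1}$. Both are therefore faithful on $S^P$. Let $c$ be the value of $\f^\flat$ in $(P,\bar a_0)$. Since $\f^\flat$ commutes with $g_1$ and $g_2$ on $P$, condition (a) gives
$$g_1(c)=1\qquad\text{and}\qquad g_2(c)<1.$$

If $\B=\GD$, then $c\in\{0,1\}$ and so $g_1(c)=g_2(c)$, a contradiction. If $\B=\G$, then $g_1(\frac{t+1}2)=t<1$ forces $c>\frac{t+1}2$. Hence $g_2(c)\ge g_2(\frac{t+1}2)=1$, again a contradiction.
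\end{proof}

The logic $\B$ itself has all three properties; this is well known, and also follows from Proposition~\ref{prop:gap} below. So Theorem~\ref{th:main} characterizes it.

The theorem applies in particular to new connectives and quantifiers. A {\em quantifier} $Q$ assigns a value $Q(M)$ to each structure $M$ for a fixed finite vocabulary, invariantly under pull-backs. Call $Q$ {\em qualitative} if $Q(gM)=g(Q(M))$ for every rescaling $g$ that is faithful on the atomic values of $M$. For a family $\mathcal Q$ of quantifiers, the logic $\B(\mathcal Q)$ has in addition the formulas $Q(\delta;\rho_1,\dots,\rho_n)$. Such a formula applies $Q$ to the structure with domain $\{x:\delta(x)>0\}$ and predicates defined by the $\rho_i$; its value is $0$ if that domain is empty. If all members of $\mathcal Q$ are qualitative, then so is $\B(\mathcal Q)$, with $\sub(\f)$ the set of proper subformulas.

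\begin{corollary}
Let $\mathcal Q$ be a family of qualitative quantifiers, at least one of which is not definable in $\B$. If $\B(\mathcal Q)$ has the L\"owenheim--Skolem property, then it is neither countably compact nor axiomatizable.
\end{corollary}

\section{The logic $\BJ$} \label{sec:gap}

We now ask what happens when only invariance is assumed. For $A\subseteq[0,1]$, let $\overline A$ be the closure of $A\cup\{0,1\}$. The {\em gaps} of $A$ are the maximal open intervals in $[0,1]\setminus\overline A$. Let $J(A)$ consist of $1$ and the left endpoints of the gaps of $A$.

\begin{definition}
The logic $\BJ$ adds the following formation rule to those of $\B$. If $\alpha$ and $\chi$ are formulas, $\bar x$ is a tuple of variables, and $p$ is a nullary symbol not in $\alpha$, then
$$(\forall p\in J_{\bar x}\alpha)\,\chi\qquad\text{and}\qquad(\exists p\in J_{\bar x}\alpha)\,\chi$$
are formulas, with $\bar x$ bound in $\alpha$ and $p$ bound in $\chi$. Let $A$ be the set of values of $\alpha$ as $\bar x$ varies. The two formulas denote the infimum and the supremum of the values of $\chi$, as $p$ ranges over $J(A)$.
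\end{definition}

We say that a logic {\em detects gaps} if it has a sentence $\delta(F)$, in one unary symbol $F$, that is true exactly when the range of $F$ is dense in $[0,1]$. In $\BJ$ we can take $(\forall p\in J_xF(x))\,p$.

The next proof uses the usual two-sorted translation of fuzzy logics into classical logic, see \cite{CEGGMN}.

\begin{proposition}\label{prop:gap}
$\BJ$ is an invariant logic over $\B$. It has the L\"owenheim--Skolem property, and it is countably compact and axiomatizable. It is strictly stronger than $\B$.
\end{proposition}

\begin{proof}
Conditions (L1) and (L2) are clear. For (L3), relativize the ordinary quantifiers as usual, and replace $J_{\bar x}\alpha$ by $J_{\bar x}(\bigwedge_iU(x_i)\to\alpha^U)$, with $U$ crisp. An endomorphism $g$ maps some interval $[0,a]$ homeomorphically onto $[0,1]$, and sends $[a,1]$ to $1$. Hence $g[J(A)]=J(g[A])$, and invariance follows by induction on formulas.

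Consider the classical language with a sort for objects, a sort for values ordered by $<$, and a function symbol from objects to values for each predicate symbol. Let $T$ say that the values form a dense linear order with distinct endpoints, in which every set definable with parameters has a supremum. The clauses for the connectives and quantifiers are first-order, and so is the definition of $J(A)$ from $A$. Thus each formula of $\BJ$ corresponds, effectively, to a function that is definable in $T$. Every structure, with $[0,1]$ as its value sort, is a model of $T$.

Conversely, take a countable model of $T$, and identify its value sort with $\mathbb Q\cap[0,1]$. This gives a $[0,1]$-valued structure. We check by induction that each formula has the same value in this structure as in the model of $T$. Suprema and infima of definable sets exist in $\mathbb Q\cap[0,1]$, and by density they are the real ones. Now let $A$ be definable, and let $p$ be the left endpoint of a real gap of $A$. If $c$ is a rational number in this gap, then $p=\sup(A\cap[0,c])$, so $p$ is rational. By density again, $J(A)$ is the same in both senses, which completes the induction.

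The three properties now follow from the L\"owenheim--Skolem, compactness and completeness theorems of classical logic.

Finally, let $M$ be countable, with $F^M$ of dense range. Choose $\xi\in(0,1)$ that is not a value of any $\B$-formula in $M$. Let $e$ be strictly increasing, fixing $0$ and $1$, with a jump at $\xi$ and continuous elsewhere. By Lemma~\ref{lem:commute}(ii), the same $\B$-sentences are true in $M$ and in $eM$. But $\delta(F)$ is true in $M$ only.
\end{proof}

\begin{remark}
{\rm Adding to $T$ a constant for a value strictly between the endpoints shows, in the same way, that $\B$ keeps the three properties when a constant for $\frac12$ is added.}
\end{remark}

\begin{theorem}[Maximality of $\BJ$]\label{th:gap}
If $\Lo$ is a tame invariant logic over $\B$ that detects gaps, then $\Lo\le\BJ$. In particular, $\BJ$ has no proper tame invariant extension.
\end{theorem}

\begin{proof}
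By Lemma~\ref{lem:values}(ii), it suffices to show that each $\f(\bar u)\in\Lo$ is true in the same models as some $\BJ$-formula. Let $\tau\supseteq\voc(\f)$ be a finite non-empty vocabulary. Take new unary symbols $U,E,F$, with $U$ crisp. We will let $U$ carry the original structure, use $E$ to name its gaps, and use $F$ to check that no gap has been missed.

For $R\in\tau$, let $R_U(\bar x)$ be $R(\bar x)\wedge\bigwedge_iU(x_i)$. In a structure $M$, let $V^M$ be the closure of $\{R_U:R\in\tau\}^M$. For a formula $\gamma$, put
$$\nu(\gamma)=\bigwedge_{R\in\tau}\forall\bar x\,\big((R_U(\bar x)\to\gamma)\vee R_U(\bar x)\big),$$
with $\bar x$ new. Its value is the infimum of the values of the $R_U$ that lie strictly above $\gamma$, and is $1$ if there are none. Consider the sentences
\begin{align*}
\sigma_1&=\forall y\,\forall z\,\big((Ey\to Fz)\vee(\nu(Fz)\to Ey)\big),\\
\sigma_2&=\forall z\,\Big((\nu(Fz)\to Fz)\vee\exists y\,\big((Ey\to Fz)\wedge(\nu(Fz)\to\nu(Ey))\big)\Big).
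\end{align*}

\noindent{\bf Claim 1.} {\em Suppose that $F^M$ has dense range. Then $\sigma_1\wedge\sigma_2$ is true in $M$ iff the range of $E^M$ is contained in $V^M$ and contains the left endpoint of every gap of $V^M$.}

\medskip\noindent The verification is given in the appendix. Put
$$\sigma=\exists x\,U(x)\wedge\bigwedge_jU(u_j)\wedge\delta(F)\wedge\sigma_1\wedge\sigma_2.$$
Let $\A$ consist of $U(x)$, $E(x)$ and the $R_U(\bar x)$, together with $U(x)\wedge x=y$ if identity is present. Note that $F$ does not occur in $\A$. Let $\f^U$ be the relativization of $\f$, without parameters and with $R'=R$.

\medskip\noindent{\em Step 1: some $\A$-formula $\psi(\bar u)$ is true in the same models of $\sigma$ as $\f^U$.} Suppose not, and apply the transfer lemma with $S=\A\cup\{\bot,\top,\nu(Ex)\}$. By Claim 1, $S^M$ is a dense subset of $V^M$ that contains both endpoints of each gap of $V^M$. The same holds for $N$. Extend $h$ affinely over the gaps of $V^M$. The extension is still faithful, and its domain is dense in $[0,1]$.

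Its range is dense too. Indeed, the range contains $S^N$, so it is enough to show that it contains each gap $(y,y')$ of $V^N$. There is $b$ with $y=E^N(b)$ and $y'=\nu(Ex)^N(b)$. Take $a$ with $a\,Z\,b$, and put $x=E^M(a)$ and $x'=\nu(Ex)^M(a)$. Then $h(x)=y<y'=h(x')$, so $x<x'$. By the meaning of $\nu$, the interval $(x,x')$ is a gap of $V^M$, and it is mapped onto $(y,y')$.

A non-decreasing map with dense domain and dense range extends to a rescaling. Call this rescaling $g$. As $g$ is faithful on a dense set, it is an endomorphism. By (b), $Z$ relates elements of $U$ only to elements of $U$, and it does so bijectively if identity is present. Pull back the $\tau$-structures carried by $U$ in $M$ and in $N$ to this part of $Z$. By (b), the second is the image of the first under $g$. Invariance now shows that $\f^U$ is true in $(N,\bar b_0)$, contrary to (a).

\medskip\noindent{\em Step 2: translating $\psi$.} Let $M$ be a $\tau$-structure with domain $D$, and let $J^*$ be the union of the sets $J(\mathrm{range}\,R^M)$ for $R\in\tau$. Extend $M$ to a structure $M^+$ on the disjoint union of $D$ and $[0,1]$, as follows.
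\begin{itemize}
\item $U$ is interpreted as $D$, and each $R\in\tau$ is $0$ on new tuples.
\item $E$ and $F$ are $1$ on $D$.
\item For $r\in[0,1]$ we put $F(r)=r$. We put $E(r)=r$ if $r\in J^*$, and $E(r)=1$ otherwise.
\end{itemize}
The set $J^*$ is contained in $V^{M^+}$. It contains the left endpoint of every gap of $V^{M^+}$, because such a point lies in $\overline{\mathrm{range}\,R^M}$ for some $R$. By Claim 1, $(M^+,\bar a)$ is a model of $\sigma$ for every $\bar a$ from $D$. Hence $\f$ is true in $(M,\bar a)$ iff $\psi$ is true in $(M^+,\bar a)$.

It remains to compute the value of $\psi$ in $M^+$ by a $\BJ$-formula in $M$. We translate each $\A$-formula once for every division of its free variables into {\em old} ones, ranging over $D$, and {\em new} ones, ranging over $[0,1]$. A new variable $y$ is represented by a nullary symbol $p_y$, which holds the value $E(y)$.

On old variables, $U(x)$ and $E(x)$ become $\top$, $R_U(\bar x)$ becomes $R(\bar x)$, and $U(x)\wedge x=y$ becomes $x=y$. For new $y$, the formula $E(y)$ becomes $p_y$, and all other members of $\A$ that contain a new variable become $\bot$. The translation commutes with the connectives. If $\chi_{\rm old}$ and $\chi_{\rm new}$ are the translations of $\chi$ for the two choices for $y$, then $\forall y\,\chi$ becomes
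$$\forall y\,\chi_{\rm old}\wedge\bigwedge_{R\in\tau}(\forall p_y\in J_{\bar x}R(\bar x))\,\chi_{\rm new}.$$
The formula $\exists y\,\chi$ is treated dually. Since $E$ maps $[0,1]$ onto $J^*$, the translation preserves values. The translation of $\psi$, with all of $\bar u$ old, is the required formula.
\end{proof}

\section{There is no strongest tame invariant logic}\label{sec:wild}

Theorem~\ref{th:gap} suggests that $\BJ$ might contain every tame invariant logic. In this section we use the axiom of choice to show that it does not. The reason is that a countable structure leaves room to open gaps at points that no formula names, and the pattern of such gaps can store the intended values of a new quantifier.

Call $W\subseteq[0,1]^3$ a {\em bisection system} if the following hold. The set $A$ of coordinates of its elements is non-empty and has no isolated points. Moreover, $W$ is the graph of a function that assigns to each pair $a<b$ in $A$ a point strictly between $a$ and $b$. Two systems are {\em similar} if an automorphism maps one onto the other.

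Let $a<b$ in $A$ and $r\in2^\omega$. Starting from $[a,b]$, repeatedly split the current interval at the point given by $W$, keeping the left or the right part according to the next bit of $r$. Let $I_W(a,b,r)$ be the intersection of these closed intervals. Put
$$O(W)=\{r\in2^\omega: I_W(a,b,r)\text{ has more than one point for some }a<b\text{ in }A\}.$$
For fixed $a$ and $b$, the intervals $I_W(a,b,r)$ have disjoint interiors, and each point lies in at most two of them. So $O(W)$ is countable when $W$ is. Similar systems have the same set $O(W)$.

\begin{theorem}\label{th:wild}
There is an invariant logic $\Lo$ over $\B$ that has the L\"owenheim--Skolem property, is countably compact and axiomatizable, and satisfies $\Lo\not\le\BJ$. Consequently, there is no strongest tame invariant logic over $\B$.
\end{theorem}

\begin{proof}
Let $\W$ be a set of bisection systems closed under similarity, to be chosen below. The logic $\Lo$ adds to $\B$ the formulas $Q\bar x(\alpha_1,\alpha_2,\alpha_3;\beta)$, with $\bar x$ bound in the $\alpha_i$. Given a model, let $c$ be the value of $\beta$. Let $W$ be the set of those triples of values of $(\alpha_1,\alpha_2,\alpha_3)$, as $\bar x$ varies, that lie in $[0,c)^3$. The value of the formula is $c$ if $W\in\W$, and $1$ otherwise.

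Conditions (L1)--(L3) are checked as for $\BJ$. For invariance, let $g$ be an endomorphism. If $g(c)=1$, both sides of the required equation are $1$. Otherwise $g$ agrees with an automorphism on $[0,c]$, and it replaces $W$ by its image under that automorphism.

Fix a countable vocabulary with infinitely many symbols of each arity; any countable set of formulas can be renamed into it. Extend the theory $T$ from the proof of Proposition~\ref{prop:gap} to a theory $T_Q$. It has a function symbol for the value of each $Q$-formula, the supremum scheme for the larger language, and axioms saying that:
\begin{itemize}
\item the value of an instance of a $Q$-formula is $c$ or $1$, and it is $1$ unless $W$ is a bisection system;
\item if two instances have $c<1$ and the same $W$, then both or neither have value $1$.
\end{itemize}
This theory is recursive and does not depend on $\W$. Whatever $\W$ is, every structure gives a model of $T_Q$. We will choose $\W$ so that, conversely, every countable model of $T_Q$ is realized by a structure. We need the following claim, which is proved in the appendix.

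\medskip\noindent{\bf Claim 2.} {\em Let $(W_i)$ be a countable family of bisection systems with rational coordinates, and let $O\subseteq2^\omega$ have cardinality less than $2^{\aleph_0}$. There is a strictly increasing map $e\colon[0,1]\to[0,1]$, fixing $0$ and $1$ and continuous at the rationals, such that $O(eW_i)\not\subseteq O$ for all $i$, and $eW_i$ is similar to $eW_j$ only if $W_i=W_j$.}

\medskip We define $\W$ in $2^{\aleph_0}$ stages. At each stage we decide, for countably many similarity classes of countable systems, whether they belong to $\W$. Classes that are never decided are left out. We always apply Claim 2 with $O$ the union of the sets $O(W)$ for the systems decided so far. The systems $eW_i$ that it produces are then still undecided.

The first $\omega$ stages ensure that $\Lo\not\le\BJ$. Enumerate the $\BJ$-sentences in three unary symbols $P_1,P_2,P_3$ and a nullary symbol $q$. At stage $n$, apply Claim 2 to the single system
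$$W=\{(a,b,\tfrac{a+b}2): a,b\in\mathbb Q,\ 0<a<b<\tfrac12\}.$$
Consider the structure with domain $W$ in which $P_k(w)=e(w_k)$ and $q=e(\frac12)$. The value of $Qx(P_1x,P_2x,P_3x;q)$ in it is $e(\frac12)$ or $1$, according to our decision on $eW$. Decide so that this value differs from that of the $n$-th sentence.

The remaining stages run through the countable models of $T_Q$ with value sort $\mathbb Q\cap[0,1]$. Up to isomorphism there are at most $2^{\aleph_0}$ of them. Given such a model, apply Claim 2 to the bisection systems $W_i$ that arise in it from instances of $Q$-formulas with $c<1$. Put $eW_i$ into $\W$ iff these instances have value $c$. This is consistent, by the last axiom of $T_Q$ and by Claim 2.

Now apply $e$ to the predicates of the given model of $T_Q$. By induction, the value of each formula in the resulting structure is the image under $e$ of its value in that model. For the connectives this holds because $e$ is strictly increasing. For $\forall$ and $\exists$ it holds because the relevant infima and suprema are rational, and $e$ is continuous at the rationals. For $Q$ it holds by our decision, and because a set $W$ of rational triples is a bisection system iff $eW$ is.

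Hence satisfiability and consequence for countable sets of $\Lo$-formulas reduce to their classical counterparts over $T_Q$, and countable models suffice. The three properties follow. Finally, a tame invariant logic containing both $\Lo$ and $\BJ$ would detect gaps. By Theorem~\ref{th:gap} it would be contained in $\BJ$, which is impossible.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have proved both of Lindstr\"om's theorems for first-order G\"odel logic over $[0,1]$, with and without $\Delta$, and with and without identity. The only hypothesis with no classical counterpart is that formulas commute with the rescalings that respect the values of their subformulas. If this is weakened to invariance under endomorphisms, the gaps in the range of a predicate may become visible. Among the tame logics that detect them there is again a strongest one, namely $\BJ$, while among all tame invariant logics there is none.

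Two questions remain. We do not know whether well-foundedness can be dropped from Definition~\ref{def:inv} in Theorem~\ref{th:main}. Also, our proofs use the whole unit interval, both to choose a level that no formula attains and to form means. Different arguments would therefore be needed for the other axiomatizable first-order G\"odel logics classified in \cite{BPZ}.

\section*{Appendix}

\noindent{\bf Claim 1 from Theorem~\ref{th:gap}.} {\em Suppose that $F^M$ has dense range. Then $\sigma_1\wedge\sigma_2$ is true in $M$ iff the range of $E^M$ is contained in $V^M$ and contains the left endpoint of every gap of $V^M$.}

\begin{proof}
Write $V$ for $V^M$, and regard $\nu$ as a function on $[0,1]$. The sentence $\sigma_1$ is true iff $\nu(c)\le p$ for every value $p$ of $E$ and every value $c<p$ of $F$. If $p\in V$, then $\nu(c)\le p$ for all $c<p$. If $p\notin V$, there is a value $c<p$ of $F$ in the same gap as $p$, and then $\nu(c)>p$. So $\sigma_1$ is true iff the range of $E$ is contained in $V$. Assume from now on that this is the case.

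Let $c=F(z)$. The first disjunct in $\sigma_2$ fails to be true iff $\nu(c)>c$. This happens iff $c\in[p,p')$ for some gap $(p,p')$ of $V$, and then $\nu(c)=p'$. For such $c$, consider the value of
$$(Ey\to Fz)\wedge(\nu(Fz)\to\nu(Ey)).$$
Since $E(y)\in V$, there are three cases.
\begin{itemize}
\item If $E(y)=p$, the value is $1$.
\item If $E(y)\ge p'$, the first conjunct has value $c$.
\item If $E(y)<p$, then $\nu(E(y))\le p$, so the second conjunct has value at most $c$.
\end{itemize}
As $c<1$, the supremum over $y$ is $1$ iff $p$ is a value of $E$. Every gap contains a value of $F$, so the claim follows.
\end{proof}

\noindent{\bf Claim 2 from Theorem~\ref{th:wild}.} {\em Let $(W_i)$ be a countable family of bisection systems with rational coordinates, and let $O\subseteq2^\omega$ have cardinality less than $2^{\aleph_0}$. There is a strictly increasing map $e\colon[0,1]\to[0,1]$, fixing $0$ and $1$ and continuous at the rationals, such that $O(eW_i)\not\subseteq O$ for all $i$, and $eW_i$ is similar to $eW_j$ only if $W_i=W_j$.}

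\begin{proof}
We may assume that the family is non-empty. Let $A_i$ be the set of coordinates of $W_i$. Enumerate as $(i_n,a_n,b_n)$, $n\in\omega$, all triples $(i,a,b)$ with $a<b$ in $A_i$, and write $I_n(r)$ for $I_{W_{i_n}}(a_n,b_n,r)$. For $\xi\in[0,1]$, the set
$$K(\xi)=\{r:\xi\in I_m(r)\text{ for some }m\}$$
is countable.

We choose $r_n\in2^\omega$ and $\xi_n\in[0,1]$ recursively, so that:
\begin{enumerate}
\item $r_n\notin O\cup\bigcup_iO(W_i)$, so that $I_m(r_n)$ is a single point for every $m$;
\item $I_n(r_n)=\{\xi_n\}$, and $\xi_n$ is irrational;
\item $r_n\notin K(\xi_k)$ and $r_k\notin K(\xi_n)$ for all $k<n$.
\end{enumerate}
Condition 1 excludes fewer than $2^{\aleph_0}$ choices of $r_n$, and the first half of condition 3 excludes countably many. The remaining requirements forbid countably many points $\xi_n$, namely the rationals and the points of the sets $I_m(r_k)$ with $k<n$. Each such point lies in $I_n(r)$ for at most two $r$. So the choice is possible. The $\xi_n$ are distinct, since $r_n\in K(\xi_n)$.

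Put
$$e(x)=\tfrac12\Big(x+\sum_{\xi_n<x}2^{-n-1}\Big).$$
This map is strictly increasing and fixes $0$ and $1$. It is continuous except at the points $\xi_n$, where it jumps over the non-degenerate interval $G_n=[e(\xi_n-),e(\xi_n+)]$.

Suppose that $I_{W_j}(a,b,r)=\{\xi\}$. If $\xi=\xi_k$, the rational endpoints of the nested intervals approach $\xi$ strictly from both sides, so $I_{eW_j}(e(a),e(b),r)=G_k$. If $\xi$ is none of the $\xi_k$, this set is a single point. In particular $r_n\in O(eW_{i_n})\setminus O$, which proves the first assertion.

Now let $g$ be an automorphism that maps $eW_i$ onto $eW_j$, and let $i_n=i$. Then $g[G_n]$ has the form $I_{eW_j}(e(a),e(b),r_n)$ with $a<b$ in $A_j$. By condition 1, the set $I_{W_j}(a,b,r_n)$ is a single point. Since $g[G_n]$ is non-degenerate, this point is some $\xi_k$, and $g[G_n]=G_k$. But then $r_n\in K(\xi_k)$, so $k=n$ by condition 3. Thus $g$ fixes the endpoints of $G_n$ whenever $i_n=i$.

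Between any two points of $A_i$ lies some $\xi_n$ with $i_n=i$. Since $A_i$ has no isolated points, each $a\in A_i$ is a limit of such points $\xi_n$. As $e$ is continuous at $a$, the point $e(a)$ is a limit of fixed points of $g$. So $g$ fixes $e[A_i]$ pointwise. Therefore $eW_i=eW_j$, and $W_i=W_j$.
\end{proof}

\end{document}
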